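\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of the incidence bound for\\ M\"{o}bius transformations in $\mathbb F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Warren and Wheeler \cite{WW} on incidences between M\"{o}bius transformations and points of $\F_p^2$. It rests on one dimension count and on counting roots of polynomials in one variable, and it uses no earlier incidence theorem and no form of B\'{e}zout's theorem. As an application, we obtain a short proof of the Szemer\'{e}di--Trotter theorem over arbitrary fields.
\end{abstract}

\section{Introduction}

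Let $p$ be a prime. A \emph{M\"{o}bius transformation} over $\F_p$, or just a \emph{transformation}, is a permutation of the projective line $\F_p \cup \{\infty\}$ given by
$$f(x) = \frac{ax+b}{cx+d}, \qquad a,b,c,d \in \F_p, \quad ad-bc \neq 0.$$
A point $(x,y) \in \F_p^2$ \emph{lies on} $f$ if $f(x)=y$. For a point set $P$ and a set $C$ of lines or of transformations, the number of \emph{incidences} is
$$I(P,C) := |\{(q,\gamma) \in P \times C : q \text{ lies on } \gamma\}|.$$
The model for upper bounds on this quantity is the following result\footnote{Here $X \ll Y$ means that $X$ is at most an absolute constant times $Y$.} from \cite{ST}.

\begin{theorem}[Szemer\'{e}di--Trotter]\label{real}
If $P$ and $L$ are finite sets of points and lines in $\mathbb R^2$, then
$$I(P,L) \ll |P|^{2/3}|L|^{2/3} + |P| + |L|.$$
\end{theorem}

Over $\F_p$, Stevens and de Zeeuw \cite{SdZ} proved a point-line bound with exponent $11/15$ in place of $2/3$. Bounds for hyperbolas and Cartesian products were given by Bourgain \cite{Bourgain}, Shkredov \cite{Shkredov}, and Rudnev and Wheeler \cite{RW}. The last of these papers uses the fact that the transformations through a fixed point become lines after a change of coordinates. Warren and Wheeler \cite{WW} combined this reduction with \cite{SdZ} to handle arbitrary sets of points and transformations.

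The reduction is easy, and the difficulty of their theorem lies in the point-line bound. The proof in \cite{SdZ} covers the point set by grids and applies Rudnev's point-plane theorem \cite{Rudnev}, which in turn depends on work of Guth and Katz \cite{GK}. A shorter route is now available, since Lewko \cite{Lewko} and, independently, Miao and Xie \cite{MX} have proved the sharp point-line bound over $\F_p$ by the polynomial method. Yu \cite{Yu} compares and refines the two proofs, and Zhi \cite[Section 2]{Zhi} applies Lewko's theorem to transformations and Cartesian products. Both proofs construct a polynomial, pass to its squarefree part, and treat certain exceptional factors separately. They then show that the remaining part is coprime to one of its derivatives, and bound the intersection of the two by a B\'{e}zout-type estimate. Lewko does this with multiplicities, over a field of rational functions. Miao and Xie do it for lines on a pair of surfaces.

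In this paper we prove the theorem of Warren and Wheeler from first principles. We keep Lewko's construction of the polynomial, in dual form, but need none of the later steps just listed. They are replaced by a $2 \times 2$ Wronskian at a single point of $P$.

\subsection{Incidence Results}

A line or transformation is \emph{$k$-rich} if at least $k$ points of $P$ lie on it. We write $T_k$ for the set of all $k$-rich transformations.

\begin{theorem}\label{main}
Let $P \subseteq \F_p^2$ with $|P| \leq p^{7/4}$. Then every set $T$ of M\"{o}bius transformations satisfies
$$I(P,T) \ll |P|^{15/19}|T|^{15/19} + |P|^{23/19}|T|^{4/19} + |T|,$$
and for every integer $k \geq 3$,
$$|T_k| \ll \frac{|P|^{15/4}}{k^{19/4}} + \frac{|P|^2}{k^2}.$$
\end{theorem}

This contains the main theorem of \cite{WW}, where the two bounds are stated for $|P| \leq p^{15/13}$ and $|P| \leq p^{15/26}$ respectively. The exponent $7/4$ cannot be raised. Indeed, if $T$ consists of all $p^3-p$ transformations then $I(P,T) = p(p-1)|P|$, which violates the first bound when $|P|/p^{7/4} \to \infty$. The wider range could also be deduced from \cite{Lewko}; our contribution is the proof, whose main step is the following.

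\begin{lemma}\label{point}
Let $r$ be a positive integer, and let $P \subseteq \F_p^2$ be non-empty with $2|P| < rp$. Then some point of $P$ lies on at most $1 + 4|P|/r^2$ non-vertical $2r$-rich lines.
\end{lemma}

\subsection{Applications}

Lemma \ref{point} holds over any field. It therefore gives a short proof of the theorem of Lewko and Miao--Xie, with larger constants than those of \cite{Lewko}, and in particular of Theorem \ref{real}.

\begin{corollary}\label{allfields}
Let $P$ and $L$ be finite sets of points and lines in the plane over a field of characteristic $p$, where $p=\infty$ stands for characteristic zero. Then
$$I(P,L) \leq 6|P|^{2/3}|L|^{2/3} + 2|P| + |L| + \frac{4|P||L|}{p}.$$
\end{corollary}

A different choice of one parameter in the proof of Theorem \ref{main} gives the exponent $3/4$, as one would get from Lewko's theorem. For $P = A \times A$ a bound of this kind appears in \cite{Zhi}.

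\begin{corollary}\label{sharper}
For every $P \subseteq \F_p^2$ and every set $T$ of M\"{o}bius transformations,
$$I(P,T) \ll |P|^{3/4}|T|^{3/4} + |P|^{5/4}|T|^{1/4} + |T| + \frac{|P||T|}{p}.$$
\end{corollary}

\section{Proof of Theorem \ref{main}}

We first describe the argument and the sources of its parts. We take a polynomial $F(x,y,z)$ which vanishes whenever $(x,y) \in P$, with degrees chosen so that $F$ vanishes to high order at $z=a$ above each rich line of slope $a$. This much is the point-line dual of the opening of Lewko's proof \cite{Lewko}. If $F$ has least degree in $y$, then its derivative $F_y$ does not vanish identically above some $q \in P$. Each rich line through $q$ then gives a root of high multiplicity in the pencil spanned by $F_x(q,z)$ and $F_y(q,z)$. A Wronskian shows that there are few such roots, as in the usual proof of the Mason--Stothers theorem. We delete $q$ and repeat. The pattern of minimising the degree, differentiating and deleting comes from the proofs of the joints theorem by Kaplan, Sharir and Shustin \cite{KSS} and Quilodr\'{a}n \cite{Quilodran}. Finally, we pass from lines to transformations by the reduction of \cite{RW, WW}.

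\begin{proof}[Proof of Lemma \ref{point}]
We may assume that there is a non-vertical $2r$-rich line, so that $P$ has at least $2r$ distinct abscissae.

\smallskip
\emph{Choosing the point.} Put $D = \lfloor 2|P|/r \rfloor < p$, and let $V \subseteq \F_p[x,y,z]$ be the span of
\begin{equation}\label{basis}
x^i z^j (y-xz)^l, \qquad i,j,l \geq 0, \quad i<r, \quad j+l \leq D.
\end{equation}
The space $V$ is closed under $\partial/\partial y$, and its members have degree at most $D$ in each of $y$ and $z$. The substitution $y \mapsto y+xz$ turns the polynomials \eqref{basis} into distinct monomials, so
$$\dim V = \frac{r(D+2)}{2}\,(D+1) > |P|(D+1).$$
For a point $q=(q_1,q_2)$, the identity $F(q,z)=0$ in $\F_p[z]$ imposes at most $D+1$ linear conditions on $F \in V$. Hence some non-zero $F \in V$ satisfies it for every $q \in P$. Choose such an $F$ of least degree in $y$.

If $F$ did not involve $y$, then setting $y=xz$ in \eqref{basis} would show that it has degree less than $r$ in $x$. This is impossible, as it would vanish identically for $2r$ values of $x$. Thus $1 \leq \deg_y F < p$, and $F_y$ is a non-zero member of $V$ of smaller degree in $y$. By minimality, there is a point $q \in P$ with $F_y(q,z) \neq 0$. We show that $q$ has the required property. Write
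$$A(z) = F_x(q,z), \qquad B(z) = F_y(q,z),$$
so that $A$ and $B$ have degree at most $D$, and $B \neq 0$.

\smallskip
\emph{Rich lines give multiple roots.} Let $y=ax+b$ be a $2r$-rich line through $q$. Substituting $y = ax+b$ and $z=a+t$ in \eqref{basis} gives $x^i(a+t)^j(b-tx)^l$. The coefficient of $t^e$ in $F(x,ax+b,a+t)$ is therefore a polynomial in $x$ of degree less than $r+e$. It vanishes at the abscissae of $2r$ points of $P$ on the line, so it is zero for all $e \leq r$. In other words, $(z-a)^{r+1}$ divides $F(x,ax+b,z)$ in $\F_p[x,z]$. Differentiating in $x$ and setting $x=q_1$, we obtain
\begin{equation}\label{pencil}
(z-a)^{r+1} \mid A+aB.
\end{equation}

\smallskip
\emph{Counting the slopes.} Distinct lines through $q$ have distinct slopes, so it suffices to show that \eqref{pencil} holds for at most $1+2D/r$ values of $a$. For each such value, $(z-a)^r$ divides the Wronskian
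$$W := A'B - AB' = (A+aB)'B - (A+aB)B'.$$
If $W \neq 0$, then there are at most $(\deg W)/r \leq 2D/r$ such values.

If $W=0$, choose $c \in \F_p$ so that $H = A+cB$ has no term of degree $\deg B$. Were $H$ non-zero, the top coefficient of $H'B-HB' = W$ would be a non-zero multiple of $\deg H - \deg B$, which is non-zero in $\F_p$ because $D<p$. Hence $H=0$, that is, $A+aB = (a-c)B$. Now \eqref{pencil} gives $(z-a)^{r+1} \mid B$ unless $a=c$, which leaves at most $1+D/r$ values of $a$.
\end{proof}

\begin{lemma}\label{lines}
Let $r$ be a positive integer, and let $P \subseteq \F_p^2$ with $2|P|<rp$. Then every set $L$ of non-vertical lines satisfies
$$I(P,L) \leq (2r-1)|L| + |P| + \frac{4|P|^2}{r^2}.$$
\end{lemma}

\begin{proof}
Delete the points of $P$ one at a time, always choosing the point which Lemma \ref{point} provides for the remaining set. Each deletion removes at most $1+4|P|/r^2$ incidences with lines that are $2r$-rich just before it. Every other incidence is among the last $2r-1$ to be removed from its line.
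\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $m=|P|$, let $k \geq 3$, and let $T_{q,k}$ be the set of $k$-rich transformations through a point $q \in P$. To bound its size, translate so that $q=(0,0)$. A transformation through the origin has the form $y = x/(\alpha+\beta x)$ with $\alpha \neq 0$. Its other points have $xy \neq 0$, and they satisfy
$$\frac1y = \alpha \cdot \frac1x + \beta.$$
Thus $T_{q,k}$ corresponds bijectively to a set $L$ of non-vertical lines, each containing at least $k-1$ points of
$$P' = \{(1/x,1/y) : (x,y) \in P,\ xy \neq 0\}, \qquad |P'| \leq m.$$

Suppose first that $10m<kp$. Then Lemma \ref{lines} applies to $P'$ with $r = \lfloor k/3 \rfloor \geq k/5$, and gives $(k-2r)|L| \leq m+4m^2/r^2$. Hence $|T_{q,k}| \ll m^2/k^3+m/k$, and so
\begin{equation}\label{strong}
I(P,T_k) = \sum_{q \in P}|T_{q,k}| \ll \left(\frac mk\right)^{3} + \frac{m^2}{k} \qquad \text{if } 10m<kp.
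\end{equation}
Suppose instead that $10m \geq kp$, so that $m \leq p^{7/4} \ll (m/k)^{7/4}$. Two points determine a line, so $|L| \leq \binom m2 / \binom{k-1}{2} \ll (m/k)^2$. Summing over $q$ now gives $I(P,T_k) \ll m(m/k)^2 \ll (m/k)^{15/4}$. Since $T_k$ is empty unless $m/k \geq 1$, in both cases we have
\begin{equation}\label{both}
k|T_k| \leq I(P,T_k) \ll \left(\frac mk\right)^{15/4} + \frac{m^2}{k}.
\end{equation}
Dividing by $k$ gives the second bound of the theorem.

For the first bound, we may assume that $P$ and $T$ are non-empty. Put $\Delta = m^{15/19}|T|^{-4/19}$ and $k = \lceil \Delta \rceil+2 \geq 3$. By \eqref{both},
\begin{align*}
I(P,T) \leq k|T| + I(P,T_k) &\ll (\Delta+3)|T| + \left(\frac m\Delta\right)^{15/4} + \frac{m^2}{\Delta} \\
&\ll m^{15/19}|T|^{15/19} + m^{23/19}|T|^{4/19} + |T|. \qedhere
\end{align*}
\end{proof}

\section{Applications}

It remains to prove the two corollaries. In both we may assume that all sets are non-empty.

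\begin{proof}[Proof of Corollary \ref{allfields}]
The only property of the field used in Lemmas \ref{point} and \ref{lines} is that the integers $1,\dots,D$ are non-zero in it. Both lemmas therefore hold for finite sets over the given field. Vertical lines contribute at most $|P|$ incidences. To the other lines apply Lemma \ref{lines} with
$$r = \left\lfloor |P|^{2/3}|L|^{-1/3} + 2|P|/p \right\rfloor + 1.$$
The result follows, since $(2r-1)|L| \leq 2|P|^{2/3}|L|^{2/3} + 4|P||L|/p + |L|$ and $4|P|^2/r^2 \leq 4|P|^{2/3}|L|^{2/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharper}]
The estimate \eqref{strong} did not use the hypothesis $|P| \leq p^{7/4}$. Apply it with $k = \lceil \Delta + 10|P|/p \rceil+2$, where now $\Delta = |P|^{3/4}|T|^{-1/4}$. This gives
$$I(P,T) \leq k|T| + I(P,T_k) \ll \left(\Delta + \frac{|P|}{p} + 1\right)|T| + \frac{|P|^3}{\Delta^3} + \frac{|P|^2}{\Delta},$$
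which is the stated bound.
\end{proof}

\end{document}
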